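# A one-page proof that positive first ℓ²-Betti number implies proper proximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding proved that a countable exact group with positive first $\ell^2$-Betti number is properly proximal. We give a short elementary proof that needs neither exactness nor finite generation. The idea is to multiply an unbounded $\ell^2$-cocycle by the weights $e^{-|x|/n}$. A small modification covers unbounded quasi-cocycles into any mixing nonamenable representation.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. We write $g\to\infty$ when $g$ leaves every finite subset of $\Gamma$, and we put
$$
\mathbb S(\Gamma)=\{f\in\ell^\infty(\Gamma,\mathbb R):\ f(gt)-f(g)\to0\text{ as }g\to\infty,\text{ for every }t\in\Gamma\}.
$$
A *mean* is a positive linear functional with value $1$ on the constant function $1$. A mean $m$ is *left-invariant* if $m(f(s\,\cdot))=m(f)$ for all $f$ and all $s\in\Gamma$.

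The group $\Gamma$ is *properly proximal* if $\mathbb S(\Gamma)$ has no left-invariant mean. This is the standard form of the notion introduced by Boutonnet, Ioana and Peterson; see [BIP, Theorem 4.3(iii)].

**Theorem 1.** *Every countable group $\Gamma$ with $\beta_1^{(2)}(\Gamma)>0$ is properly proximal.*

### Previous results

- Boutonnet, Ioana and Peterson proved that a group with a *proper* cocycle into a nonamenable representation is properly proximal [BIP, Proposition 4.7 and Example 4.8]. Positivity of $\beta_1^{(2)}$ supplies only an *unbounded* cocycle. For example, $\mathrm{SL}_3(\mathbb Z)*\mathbb Z$ has $\beta_1^{(2)}>0$ but no proper cocycle into any unitary representation.

- Ding proved Theorem 1 for countable *exact* groups [D, Theorem 1.1]. The proof uses relative biexactness of $\mathbb Z\wr\Gamma$, normal biduals, relative amenability and Popa's deformation/rigidity theory to obtain cocycle superrigidity for Bernoulli shifts. It then applies a theorem of Peterson and Sinclair [PS].

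- Osin, Toyosawa and Yang recently proved Theorem 1 for *finitely generated* groups [OTY, paragraph "Groups with positive first $\ell^2$-Betti number"]. They construct special finite-energy functions, working in the space of their gradients along a finite generating set. They also obtain a bound on an invariant called PP-complexity, which we do not address.

Proper proximality does not pass to increasing unions, as $\bigoplus_{\mathbb N}F_2$ shows [BIP, Proposition 1.6]. So Ding's theorem does not follow from the finitely generated case by exhaustion.

### What is new

The main contribution is the proof in Section 2. It converts an invariant mean on $\mathbb S(\Gamma)$ directly into an invariant mean on $\Gamma$, using dominated convergence, the triangle inequality and one ultralimit. It works with any unbounded cocycle and involves no operator algebras, dimension computations or potential theory.

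To my knowledge, Theorem 1 is new for groups that are neither exact nor finitely generated, and so is the extension in Section 3. Ding's rigidity theorems for Bernoulli shifts are bypassed, not reproved.

### The standard input

Let $(\lambda_s\xi)(x)=\xi(s^{-1}x)$. A *cocycle* is a map $b:\Gamma\to\ell^2\Gamma$ with $b(gt)=b(g)+\lambda_gb(t)$. We use the hypothesis of Theorem 1 only through its usual reformulation, which is also recalled in the introduction of [D]:

> If $\Gamma$ is countable and $\beta_1^{(2)}(\Gamma)>0$, then $\Gamma$ is nonamenable and has an unbounded cocycle $b:\Gamma\to\ell^2\Gamma$.

Indeed, amenable groups have $\beta_1^{(2)}=0$ [CG]. For every countable group, $\beta_1^{(2)}(\Gamma)$ is the von Neumann dimension of $H^1(\Gamma,\ell^2\Gamma)$ [PT, Theorem 2.2], so this cohomology is nonzero. Finally, bounded cocycles are coboundaries [BHV, Proposition 2.2.9].

Theorem 1 therefore follows from the next statement, whose proof cites nothing.

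**Theorem 2.** *Let $\Gamma$ be a countable group with an unbounded cocycle $b:\Gamma\to\ell^2\Gamma$. If $\mathbb S(\Gamma)$ has a left-invariant mean $m$, then $\Gamma$ is amenable.*

### Sources of ideas

Normalizing a large cocycle to obtain an invariant state, as in Step 4 below, is a known device; see [CS] and [BIP, §3.3]. Related dichotomies between bounded orbits and amenability appear in [CSU] for inner amenability and in [AIM] for Gaussian actions. Our weights are a multiplicative version of a quasi-central approximate unit. The new point is that they remove the need for a proper cocycle.

## 2. Proof of Theorem 2

Fix a length function $|\cdot|:\Gamma\to\{0,1,2,\dots\}$ that is symmetric and subadditive, vanishes only at the identity, and has finite balls. For instance, enumerate $\Gamma$ and take the word length in which the $i$-th element and its inverse have weight $i$.

Write $H=\ell^2\Gamma$ and $\alpha_s\xi=\lambda_s\xi+b(s)$. Each $\alpha_s$ is a bijective isometry of $H$.

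**Step 1: damp the cocycle.** For $n\ge1$ put
$$
w_n(x)=e^{-|x|/n},\qquad b_n(g)=w_n\,b(g)\in H\quad\text{(pointwise product)}.
$$
For fixed $n$ and $t$, dominated convergence gives
$$
\|b_n(gt)-b_n(g)\|^2=\sum_{x\in\Gamma}w_n(gx)^2\,|b(t)(x)|^2\longrightarrow0\qquad(g\to\infty).\tag{1}
$$
For left translation by a fixed $s$, the cocycle identity gives
$$
b_n(sg)-\alpha_sb_n(g)=(w_n-1)\,b(s)+\Big(\frac{w_n}{\lambda_sw_n}-1\Big)\lambda_sb_n(g).
$$
The first term tends to $0$ in norm as $n\to\infty$. In the second term, the multiplier has absolute value at most $e^{|s|/n}-1$, and $\|\lambda_sb_n(g)\|\le\|\alpha_sb_n(g)\|+\|b(s)\|$. Hence there are numbers $\varepsilon_n(s)\to0$ such that
$$
\|b_n(sg)-\alpha_sb_n(g)\|\le\varepsilon_n(s)\big(1+\|\alpha_sb_n(g)\|\big)\qquad\text{for all }g\in\Gamma.\tag{2}
$$

**Step 2: push the mean to $H$.** If $F:H\to\mathbb R$ is bounded and Lipschitz, then $F\circ b_n\in\mathbb S(\Gamma)$ by (1). Fix a free ultrafilter $\omega$ on $\mathbb N$, and define a mean on such functions by
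$$
\nu(F)=\lim_{n\to\omega}m(F\circ b_n).
$$
We apply $\nu$ to the following $[0,1]$-valued functions:
$$
h(\xi)=\frac1{1+\|\xi\|},\qquad F_A(\xi)=\|1_A\,u(\xi)\|^2\quad(A\subseteq\Gamma),\qquad\text{where }u(\xi)=h(\xi)\,\xi.
$$
We have $|h(\xi)-h(\eta)|\le h(\xi)h(\eta)\|\xi-\eta\|$. Writing $u(\xi)-u(\eta)=h(\xi)(\xi-\eta)+(h(\xi)-h(\eta))\eta$, we get $\|u(\xi)-u(\eta)\|\le2h(\xi)\|\xi-\eta\|$. Since $\|u\|\le1$, both $F=h$ and $F=F_A$ satisfy
$$
|F(\xi)-F(\eta)|\le4\,h(\xi)\,\|\xi-\eta\|.\tag{3}
$$
By (2) and (3), $|F(\alpha_sb_n(g))-F(b_n(sg))|\le4\varepsilon_n(s)$ for all $g$. Since $m$ is left-invariant, these functions satisfy
$$
\nu(F\circ\alpha_s)=\nu(F)\qquad(s\in\Gamma).\tag{4}
$$

**Step 3: $\nu(h)=0$.** The points $p_s=\alpha_s^{-1}(0)$ have norm $\|b(s)\|$, so they form an unbounded set. Given $k\ge1$, choose $p_{s_1},\dots,p_{s_k}$ at mutual distances at least $2k$. Any $\xi\in H$ is at distance less than $k$ from at most one of them, so
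$$
\sum_{i=1}^kh(\alpha_{s_i}\xi)=\sum_{i=1}^k\frac1{1+\|\xi-p_{s_i}\|}\le2.
$$
By (4), $k\,\nu(h)\le2$. Since $k$ is arbitrary, $\nu(h)=0$.

**Step 4: an invariant mean on $\Gamma$.** The set function $\mu(A)=\nu(F_A)$ is nonnegative and finitely additive. Since $F_\Gamma=(1-h)^2$ lies between $1-2h$ and $1$, Step 3 gives $\mu(\Gamma)=1$. By (3),
$$
|F_A(\xi)-F_{sA}(\alpha_s\xi)|=|F_{sA}(\lambda_s\xi)-F_{sA}(\lambda_s\xi+b(s))|\le4\,\|b(s)\|\,h(\xi).
$$
Step 3 and (4) now give $\mu(A)=\nu(F_{sA}\circ\alpha_s)=\mu(sA)$. Thus $\mu$ is a left-invariant finitely additive probability measure on all subsets of $\Gamma$, and $\Gamma$ is amenable. ∎

This completes the proof of Theorem 1, and in particular of [D, Theorem 1.1].

## 3. Complement: quasi-cocycles and mixing representations

This section is not needed for Theorem 1.

Let $\pi$ be a unitary representation of $\Gamma$ on a Hilbert space $H$. It is *mixing* if $\pi_g\to0$ weakly as $g\to\infty$. It is *nonamenable* if $B(H)$ has no state invariant under all the maps $T\mapsto\pi_sT\pi_s^*$ [B]. A *quasi-cocycle* is a map $q:\Gamma\to H$ whose *defect* $\sup_{g,t}\|q(gt)-q(g)-\pi_gq(t)\|$ is finite.

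**Theorem 3.** *A countable group with an unbounded quasi-cocycle into a mixing nonamenable unitary representation is properly proximal.*

We handle the defect with an approximation lemma. Compare the interpolation argument in [OTY, §2.2].

**Lemma 4.** *Let $f:\Gamma\to[0,1]$ and $c>0$. Suppose that for each $t$ we have $|f(gt)-f(g)|\le c$ for all but finitely many $g$. Then there is $f'\in\mathbb S(\Gamma)$ with $f\le f'\le f+c$.*

*Proof.* Let $r(x)$ be the largest integer $r\in[1,1+|x|]$ such that $|f(xt)-f(x)|\le c$ whenever $|t|<r$. Since balls are finite, $r(x)\to\infty$ as $x\to\infty$. Put
$$
f_x(g)=\max\Big\{0,\ f(x)-\frac{|x^{-1}g|}{r(x)}\Big\},\qquad f'=\sup_{x\in\Gamma}f_x.
$$
Then $f'(g)\ge f_g(g)=f(g)$. If $f_x(g)>0$, then $|x^{-1}g|<r(x)$, so $f_x(g)\le f(x)\le f(g)+c$. Hence $f'\le f+c$.

Each $f_x$ has finite support and satisfies $|f_x(gt)-f_x(g)|\le|t|/r(x)$. Fix $t$ and $R>0$. Only finitely many $x$ have $r(x)\le R$, and for $g$ outside a finite set all the corresponding $f_x$ vanish at both $g$ and $gt$. For such $g$ we have $|f'(gt)-f'(g)|\le|t|/R$. Thus $f'\in\mathbb S(\Gamma)$. ∎

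*Proof of Theorem 3.* Let $q$ be the quasi-cocycle, scaled to have defect at most $1$. Suppose that $\mathbb S(\Gamma)$ has a left-invariant mean $m$. We construct an invariant state on $B(H)$, which is a contradiction.

We may assume that $\pi(\Gamma)q(\Gamma)$ spans a dense subspace of $H$, because an invariant state for a subrepresentation gives one for $\pi$ by compression. By Hahn–Banach, extend $m$ to a mean on $\ell^\infty(\Gamma,\mathbb R)$. For $f$ and $c$ as in Lemma 4, comparison with $f'$ gives
$$
|m(f(s\,\cdot))-m(f)|\le c\qquad(s\in\Gamma).\tag{5}
$$

*The weights.* Let $H_k=\operatorname{span}\{\pi_gq(t):|g|+|t|\le k\}$, with $H_k=0$ for $k<0$. These spaces are finite-dimensional and increasing, their union is dense, and $\pi_sH_k\subseteq H_{k+|s|}$. Let $P_k$ be the projection onto $H_k\ominus H_{k-1}$, and put
$$
W_n=\sum_{k\ge0}e^{-k/n}P_k.
$$
The $W_n$ are compact contractions converging strongly to $1$.

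The inclusions for $s$ and $s^{-1}$ show that $P_l\pi_sP_k=0$ when $|l-k|>|s|$. Hence $\pi_s=\sum_{|j|\le|s|}V_j$, where $V_j=\sum_kP_{k+j}\pi_sP_k$. Each $V_j$ is a contraction and satisfies $W_nV_j=e^{-j/n}V_jW_n$. Therefore
$$
\|W_n\pi_s\xi-\pi_sW_n\xi\|\le(2|s|+1)(e^{|s|/n}-1)\,\|W_n\xi\|\qquad(\xi\in H).\tag{6}
$$

*The four steps.* Fix $\delta\in(0,1)$, and put $b=\delta q$, $\alpha_s\xi=\pi_s\xi+b(s)$ and $b_n=W_nb$. The defect of $b$ is at most $\delta$. Since $\pi$ is mixing and $W_n$ is compact, $\|W_n\pi_gb(t)\|\to0$ as $g\to\infty$. Thus
$$
\limsup_{g\to\infty}\|b_n(gt)-b_n(g)\|\le\delta.\tag{1'}
$$
The vector $b_n(sg)-\alpha_sb_n(g)$ is within $\delta$ of $(W_n-1)b(s)+(W_n\pi_s-\pi_sW_n)b(g)$. By (6), there are numbers $\varepsilon_n(s)\to0$ such that
$$
\|b_n(sg)-\alpha_sb_n(g)\|\le\delta+\varepsilon_n(s)\big(1+\|\alpha_sb_n(g)\|\big)\qquad\text{for all }g.\tag{2'}
$$

Define $\nu(F)=\lim_{n\to\omega}m(F\circ b_n)$ for bounded $F:H\to\mathbb R$. Let $h$ and $u$ be as in Step 2. For an operator $0\le T\le1$, put $F_T(\xi)=\langle Tu(\xi),u(\xi)\rangle$. Both $F=h$ and $F=F_T$ take values in $[0,1]$ and satisfy (3).

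By (1′), inequality (5) applies to $F\circ b_n$ with $c=5\delta$. Together with (2′) and (3), this yields
$$
|\nu(F\circ\alpha_s)-\nu(F)|\le9\delta\qquad(s\in\Gamma).\tag{4'}
$$
The argument of Step 3 now gives $k(\nu(h)-9\delta)\le2$ for all $k$, so $\nu(h)\le9\delta$.

The formula $\varphi_\delta(T)=\nu(F_T)$ extends linearly to a positive functional on $B(H)$. Since $F_T(\xi)=F_{\pi_sT\pi_s^*}(\pi_s\xi)$, the estimates of Step 4 give
$$
1-18\delta\le\varphi_\delta(1)\le1,\qquad|\varphi_\delta(\pi_sT\pi_s^*)-\varphi_\delta(T)|\le9\delta\,\big(1+4\|q(s)\|\big)\quad(0\le T\le1).
$$
Any weak\* cluster point of $\varphi_\delta$ as $\delta\to0$ is therefore an invariant state on $B(H)$. ∎

The regular representation of a nonamenable group is mixing and nonamenable. Theorem 3 therefore applies to every countable group in Thom's class $\mathcal D_{\mathrm{reg}}$ [T], that is, to every nonamenable countable group with an unbounded quasi-cocycle into $\ell^2\Gamma$. This class contains all countable acylindrically hyperbolic groups, by [HO, Corollary 1.7] and [O, Theorem 1.2]. Their proper proximality, first proved in [OTY], thus follows from the same argument as Ding's theorem.
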